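# Rational curves on Fano threefolds of genus 3 to 6

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a general prime Fano threefold of genus 3, 4, 5 or 6, and let $M_d$ be the variety of rational curves of degree $d$ on $X$. The Albanese variety of the surface of conics $M_2$ is known to be the intermediate Jacobian $J(X)$. We show that:

1. The Abel–Jacobi map $\operatorname{Alb}M_d\to J(X)$ is an isomorphism for every $d\ge 3$.
2. The irregularity of $M_d$ is 30, 20, 14 or 10 respectively, for all $d\ge2$.
3. For very general $X$, the birational class of any one of these varieties determines $J(X)$ with its polarization.

**Contents**

0. Introduction
1. Maps from families of curves to abelian varieties
2. Curves on Fano threefolds: known results
3. Equations of curves of small degree
4. Correspondences on families of small degree
5. Attaching a conic
6. The Abel–Jacobi map of $M_d$ is an isogeny
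7. Nodal degeneration: the isogeny is an isomorphism

## 0. Introduction

We study rational curves on a general complex prime Fano threefold $X$ of genus $g\in\{3,4,5,6\}$. Thus $X$ is a quartic in $\mathbb P^4$, an intersection of a quadric and a cubic in $\mathbb P^5$, an intersection of three quadrics in $\mathbb P^6$, or a quadric section of $G(2,5)\cap\mathbb P^7$. For $d\ge2$, the rational curves of degree $d$ on $X$ form an irreducible variety $M_d$ of dimension $d$. Its Albanese variety and Hodge numbers will mean those of a desingularization. We write $J=J(X)$ for the intermediate Jacobian and $\Phi$ for the Abel–Jacobi map.

The classical Abel–Jacobi theorems identify $J$ with the Albanese variety of a surface of lines or conics. Harris, Roth and Starr [10] raised the problem of recovering the intermediate Jacobian of a rationally connected threefold from the birational geometry of its spaces of curves of higher degree. We solve the Albanese form of this problem for the four families above, in all degrees.

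**Theorem 0.1.** Let $d\ge3$ and let $X$ be general. Then $\Phi:\operatorname{Alb}M_d\to J$ is an isomorphism. In particular $h^{1,0}(M_d)=30,\,20,\,14,\,10$ for $g=3,4,5,6$.

**Corollary 0.2.** Let $X,X'$ be very general and $d,d'\ge2$. If $M_d(X)$ and $M_{d'}(X')$ are birational, then $J(X)\cong J(X')$ as principally polarized abelian varieties. For $g=5$ it follows that $X\cong X'$.

The paper is arranged as follows. Sections 1 and 2 collect general facts and review earlier work. Sections 3 and 4 treat small degrees. There we show that, in codimension one, two disjoint curves impose independent conditions on the equations of $X$. This forces every divisorial correspondence that deforms with $X$ to come from incidence of curves.

**Proposition 0.3.** The map $\operatorname{Alb}M_d\to J$ has finite kernel for $d=3,4,5$.

Section 5 concerns the family of curves $Q\cup C$, where $Q$ is a conic meeting $C\in M_k$.

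**Proposition 0.4.** After multiplication by a positive integer, a rational map from this family to an abelian variety is the sum of a map depending only on $Q$ and a map depending only on $C$.

In Section 6 we break curves through many general points and argue by induction on $d$.

**Theorem 0.5.** The map $\operatorname{Alb}M_d\to J$ is an isogeny for all $d\ge3$.

In Section 7 we let $X$ acquire a node. This gives the following statement and completes the proof.

**Theorem 0.6.** For $d\ge3$, the first integral homology of a desingularization of $M_d$ maps onto $H_3(X,\mathbb Z)$.

**Remark 0.7.** We do not determine the maximal rationally connected quotient of $M_d$, which is the finer question asked in [10]. Genus 2 and genera $g\ge7$ are not treated.

## 1. Maps from families of curves to abelian varieties

We have $\operatorname{Pic}X=\mathbb Z\cdot K_X$, so every surface in $X$ is ample. The degree of a curve is $-K_X\cdot C$. Fix a line $L_0$, and let $\Phi(C)\in J$ be the Abel–Jacobi class of $C-(\deg C)L_0$. For a family with smooth projective base $N$, the induced map $\operatorname{Alb}N\to J$ is given on lattices by the cylinder map $H_1(N,\mathbb Z)\to H_3(X,\mathbb Z)$.

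**(1.1)** We use the standard properties of free curves [14, II.3]. A rational curve of bounded degree through a general point is free. Free curves of degree $k$ move in $k$-dimensional families, and the evaluation map is smooth along them. A general member of such a family avoids a given subset of codimension 2 and is transversal to a given reduced divisor. A general very free curve is embedded.

**(1.2)** A stable map $f:C\to X$ of genus 0 is *unobstructed* if $H^1(C,f^*T_X)=0$. The stack of stable maps is then smooth at $f$, and the nodes of $C$ can be smoothed independently. If $f$ is unobstructed on a connected subcurve, and all other components are free or contracted, then $f$ is unobstructed. To see this, add the other components one at a time.

**(1.3)** A rational map from a smooth variety to an abelian variety is a morphism. Hence a rational map from a component or boundary stratum of the space of stable maps to an abelian variety is regular at unobstructed points.

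We say that a family of curves with components $C_1,\dots,C_m$ has *property (A)* if every rational map $a$ from it to an abelian variety $A$ satisfies
$$n\,a=\sum_i\varphi_i(\Phi(C_i))+\text{const}$$
for some $n>0$ and homomorphisms $\varphi_i:J\to A$. Equivalently, the map from its Albanese variety to $J^m$ has finite kernel. We will replace $a$ by positive multiples without comment.

**Lemma 1.4.** Let $T_1\to T$ and $T_2\to T$ be dominant maps with irreducible general fibres. Up to a multiple, a rational map $a$ from the main component of $T_1\times_TT_2$ to an abelian variety is a sum of maps from $T_1$ and from $T_2$.

**Proof.** A map from a product to an abelian variety is a sum of maps from the factors. So over a general point of $T$ we have
$$a(x,y)=a(x,y')+a(x',y)-a(x',y').$$
Let $x'$ and $y'$ run through the fibres of general multisections of $T_1$ and $T_2$, and add these equalities. $\square$

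## 2. Curves on Fano threefolds: known results

The first Abel–Jacobi isomorphism was proved by Clemens and Griffiths for lines on a cubic threefold [6]. Conics were treated by Welters on intersections of three quadrics [22] and by Letizia on quartics [17]. Logachev obtained an isogeny in genus 6 [18]. The isomorphism for conics on general prime Fano threefolds is stated in [11, Theorem 8].

In higher degree the results concern threefolds of index 2. For curves of degree at most 5 on a cubic threefold, the Abel–Jacobi map is the maximal rationally connected fibration ([10], see also [12]). Castravet treated all degrees on an intersection of two quadrics [3]. We know of no earlier computation of $\operatorname{Alb}M_d$, $d\ge3$, for our four families.

Several of our tools have earlier sources. Computing correspondences on a general member of a linear system by means of the fibre square of the universal family is an old idea; compare [4] and [21]. Section 6 uses Mori's bend-and-break [19] with many general points, as in [2] and [20]. Section 7 follows the nodal degeneration method of [5], [6], [17], [18].

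We need the following four facts.

**(2.1)** (Lehmann–Tanimoto [16]; see also [2].) Let $X$ be general and $d\ge2$. Exactly one component $M_d$ of the space of stable maps of degree $d$ has a general member which is free and birational onto its image. If $d\ge3$, the members of $M_d$ through a general point form an irreducible family. A general member of $M_3$ is a twisted cubic.

We write $U_d$ for the universal curve over $M_d$, and put $F=M_2$.

**(2.2)** On a general $X$, all lines and all reduced conics are unobstructed. This follows from generic smoothness, since $X$ is a complete intersection in a homogeneous variety and such curves impose independent conditions on its equations. In particular every line has normal bundle $\mathcal O\oplus\mathcal O(-1)$, every conic is reduced, and $F$ is a smooth surface. The map $\operatorname{Alb}F\to J$ is an isomorphism [11, Theorem 8].

**(2.3)** The monodromy on $H^3(X)$ is Zariski dense in the symplectic group [8, 4.4.1]. So for very general $X$ we have $\operatorname{End}J=\mathbb Z$. Then $J$ is simple and has a unique principal polarization. With this polarization it is not the Jacobian of a curve [1, Theorem 5.6].

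If the Albanese image of $F$ were a curve, $J$ would be its Jacobian. Hence $\Phi(F)$ is a surface, and $F$ is not uniruled. Moreover, *if $\varphi:J\to A$ is a homomorphism and $\varphi\circ\Phi$ is constant on a curve through a general point of $F$, then $\varphi=0$.*

**(2.4)** (Shen [20].) On a Fano threefold of Picard number one other than $\mathbb P^3$, a general member of a component of very free curves has normal bundle $\mathcal O(a)\oplus\mathcal O(b)$ with $|a-b|\le1$.

For fixed $d$, desingularizations of the varieties $M_d$ fit into a smooth projective family over a Zariski open set of threefolds. It therefore suffices to prove our theorems for very general $X$, which we now assume.

## 3. Equations of curves of small degree

Write $X$ as the zero locus of a section $s$ of a bundle $\mathcal E$ on a smooth variety $P\subset\mathbb P^{g+1}$:

| $g$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
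| $P$ | $\mathbb P^4$ | a quadric in $\mathbb P^5$ | $\mathbb P^6$ | $G(2,5)\cap\mathbb P^7$ |
| $\mathcal E$ | $\mathcal O(4)$ | $\mathcal O(3)$ | $\mathcal O(2)^{\oplus3}$ | $\mathcal O(2)$ |

Put $B=H^0(P,\mathcal E)$ and $r=\operatorname{rank}\mathcal E=\dim P-3$. We write $\langle C\rangle$ for the linear span of $C$. A linear space of codimension at least 2 contains no surface of $X$, because all hyperplane sections of $X$ are integral.

A *chain of type* $\tau=(k_1,\dots,k_m)$ is a nodal curve with smooth rational components of degrees $k_i\ge2$. Consecutive components meet once, and the other pairs are disjoint.

**(3.1)** For each type used below there is an irreducible unirational family $\mathcal C_\tau$ of chains on $P$. For $g\le5$ the variety $P$ is homogeneous, and we take all chains of type $\tau$ [13].

Let $g=6$. There is a plane $\Pi_0\subset P$ such that the blow-up of $P$ along $\Pi_0$ is the blow-up of $\mathbb P^4$ along a twisted cubic $c$. The divisor over $\Pi_0$ is the proper transform of $\langle c\rangle$ [18, (3.4)]. Take $\langle c\rangle$ as the hyperplane at infinity. A rational curve of degree $k$ which avoids $\Pi_0$ and is transversal to the divisor over $c$ has the form
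$$t\mapsto x+\sum_{i=1}^k\frac{v_i}{t-t_i},$$
with $x\in\mathbb C^4$ and $v_i$ in the cone over $c$. Chains of such curves with nodes in $\mathbb C^4$ form $\mathcal C_\tau$. By (1.1), a general member of $M_k$ has this form.

In all cases a general member of $\mathcal C_{(k)}$ passes through two general points of $P$, and through three if $k\ge3$. For $g=6$ this follows from the formula: a general point of $\langle c\rangle$ lies on a chord of $c$, and a general line lies in a trisecant plane. Hence the summands of $N_{C/P}$ have degree at least 1, and at least 2 if $k\ge3$.

**(3.2)** A connected reduced curve of degree $e$ spanning $\mathbb P^n$ is $(e-n+2)$-regular [9]. Call such a curve $C\subset P$ *admissible* if $n\ge e-1$, or if $g\le4$ and $n\ge e-2$. Then $H^1(C,\mathcal E)=0$, and $B\to H^0(C,\mathcal E)$ is onto.

Thus the pairs $(s,C)$ with $C\in\mathcal C_\tau$ admissible and $s|_C=0$ form a vector bundle over an open subset of $\mathcal C_\tau$. It is irreducible of dimension $\dim B+e-m+1$. In particular, a general conic or cubic on $X$ is general in $P$, and $X$ is general among the threefolds containing it.

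**Lemma 3.3.** Let $k=2$ or $3$, and let $(Q,C)$ be a general point of a prime divisor of $F\times M_k$ which dominates both factors. Then $Q\not\subset\langle C\rangle$, and $Q\cap C$ has length at most 1.

**Proof.** The intersection $\langle C\rangle\cap X$ is a curve, except for $g=k=3$, when it is a smooth quartic surface by Bertini. It contains finitely many conics, which gives the first assertion.

Suppose the length is at least 2. Then the spans of $Q$ and $C$ meet in a line, the length is exactly 2, and $Q\cup C$ is admissible. Since $N_{Q/P}$ is ample, such pairs have codimension at least $2(\dim P-2)=2r+2$ in $\mathcal C_{(2)}\times\mathcal C_{(k)}$. The intersection lowers the number of conditions on $s$ by $2r$. So these pairs have codimension at least 2 in $F\times M_k$. $\square$

For general $C\in M_k$, let $D(C)=C\times_XU_2$ be the curve of conics meeting $C$. For $k=2$ we discard the component on which the conic is $C$ itself. The curve $D(C)$ is nonempty, since $C$ meets every surface swept out by conics.

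**Lemma 3.4.** The curve $D(C)$ is irreducible.

**Proof.** First let $k\ge3$; compare [15]. Let $G$ be the monodromy group of $U_2\to X$, and let $H\subset G$ be that of its restriction to $C$. By (2.1), the fundamental group of a small open subset of $U_k$ maps onto $G$. Since $C$ is a general fibre of $U_k\to M_k$, the subgroup $H$ is normal. The curve $C$ crosses every branch divisor transversally, so $H$ contains all inertia groups. As $X$ is simply connected, $H=G$.

Now let $C=Q$ be a conic. Take components $T_1,T_2$ of $D(Q)$, possibly equal, and general members $Q_i\in T_i$. These conics pass through general points of $X$, so each is general in $F$. By Lemma 3.3 each meets $Q$ in one reduced point.

We claim that $Q_1\cap Q_2=\emptyset$. The family $T_1$ has no base point, because $N_{Q_1/X}$ is trivial. So if the claim fails, the moving curve $Q_2$ lies on the surface $Y$ swept out by $T_1$, and meets all members of $T_1$. Then $Y$ is rational, and the members of $T_1$ are linearly equivalent on its desingularization. This gives a rational curve through a general point of $F$, contrary to (2.3).

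Thus $Q_1\cup Q\cup Q_2$ is a chain. The subchain $Q_1\cup Q$ is admissible, so it is general in $\mathcal C_{(2,2)}$ and spans a $\mathbb P^4$. For $g\ge5$ this space meets $X$ in a curve, and so does not contain $Q_2$. Hence the whole chain is admissible.

By (3.2), the quadruples $(s,Q_1,Q,Q_2)$ arising from all choices of $T_1,T_2$ form one irreducible variety. If $D(Q)$ were reducible, the choices $T_1=T_2$ and $T_1\ne T_2$ would give different components. $\square$

Let $M_{(j,k)}$ be the closure of the family of stable maps obtained by gluing distinct members of $M_j$ and $M_k$ at a general point of $X$. We keep the two parts labelled. By (2.1) and Lemma 3.4, this family is irreducible, and its projections to $M_j$ and $M_k$ have irreducible general fibres. Put $M_{(k)}=M_k$. We call the types
$$(3),\quad(4),\quad(5),\quad(2,2),\quad(2,3)$$
*small*.

**Lemma 3.5.** Let $\tau$ be small, of degree $e$, and let $C\in M_\tau$ be general. Then $(s,C)$ is a general point of the bundle in (3.2). The curve $C$ spans $\mathbb P^e$, unless $g=3$ and $e=5$. For $g=6$ it lies on a smooth surface $S=P\cap\mathbb P^5$.

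**Proof.** For types $(2,2)$ and $(2,3)$, Lemma 3.3 shows that $C$ is an admissible chain. Smoothing these chains gives the same for types $(4)$ and $(5)$. This proves the first assertion.

The remaining properties are open in $\mathcal C_\tau$, and they are clear for $g\le5$. For $g=6$, take a general quintic del Pezzo section $S$ of $P$, with standard basis $l,e_1,\dots,e_4$ of $\operatorname{Pic}S$. The classes $l$, $2l-e_1-e_2$ and $2l-e_1$ contain chains of all small types. They are linearly normal because $H^1(S,-K_S-C)=0$. $\square$

**Proposition 3.6.** Let $\tau$ be small. Let $E\subset M_\tau\times M_\tau$ be irreducible of codimension at most 1, dominating both factors. Suppose that its general point $(C,C')$ has $C\cap C'=\emptyset$. Then $B\to H^0(C\cup C',\mathcal E)$ is onto.

**Proof.** Fix $C$. Then $C'$ moves in codimension at most 1 inside any prescribed dense open subset of $M_\tau$. Choose this subset so that the evaluation maps, including that of the node, and the projections to the $M_k$ are smooth. We obtain:

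$(*)$ The curve $C'$ avoids a given finite set, and its node avoids a given curve. No component of $C'$ lies in a given curve or in a given non-uniruled surface.

The same holds with $C$ and $C'$ interchanged.

*Genus 3.* The quadrics through $C$ have a one-dimensional base locus. This is clear for $e\le4$. For $e=5$ the curves are 3-regular, so by semicontinuity it is enough to treat a general chain $Q\cup T$ of type $(2,3)$.

Let $p$ be its node, and let $q$ be the second point of $Q\cap\langle T\rangle$. Reducible quadrics show that the base locus lies in $\langle Q\rangle\cup\langle T\rangle$. The quadrics of $\langle T\rangle$ through $T$ and $q$ form a pencil whose base locus is a curve. They extend to quadrics through $Q\cup T$. A general one does not contain the line $pq$, so its extension cuts out $Q$ on $\langle Q\rangle$. This proves the claim.

Since $I_C(4)$ is globally generated, the base locus meets $X$ in $C$ and a finite set. By $(*)$, some pencil of quadrics through $C$ has no base point on $C'$. Quadrics restrict onto $H^0(\mathcal O_{C'}(2))$, and $H^1(\mathcal O_{C'})=0$. The base point free pencil trick now shows that $H^0(I_C(4))$ maps onto $H^0(\mathcal O_{C'}(4))$.

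*Genus 4.* The curve $C$ is 2-regular. Restrict the linear presentation of $I_C$ to $C'$ and twist. This gives an exact sequence
$$\mathcal O_{C'}^{\,b}\to\mathcal O_{C'}(1)^{a}\to\mathcal O_{C'}(3)\to0.$$
The kernel of the second map is globally generated, so it has no $H^1$. Since $C'$ is linearly normal, $H^0(I_C(3))$ maps onto $H^0(\mathcal O_{C'}(3))$.

*Genera 5 and 6.* Let $V$ be the space of linear functionals on quadrics that vanish on $H^0(I_C(2))+H^0(I_{C'}(2))$. We regard them as symmetric tensors. We must show that $V=0$. Suppose otherwise.

*Step 1: supports.* Put $Z=C\cap\langle C'\rangle$ and $Z'=C'\cap\langle C\rangle$. The set $\langle C\rangle\cap X$ is a curve, except for $g=e=5$, when it is a smooth K3 surface by Bertini. By $(*)$, the scheme $Z'$ is finite. It can contain the node of $C'$ only in the exceptional case, and then the conic component is generically transversal to the hyperplane $\langle C\rangle$. So $Z'$ is a curvilinear Cartier divisor on $C'$, of length at most 5.

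The linear forms vanishing on $C$ generate $\mathcal O_{C'}(1)(-Z')$. By the pencil trick, their products with linear forms span $H^0(\mathcal O_{C'}(2)(-Z'))$. Hence each $\xi\in V$ factors through $H^0(\mathcal O_{Z'}(2))$. Let $Z'_\xi\subset Z'$ be the smallest subscheme through which it factors.

Linear forms restrict onto $H^0(\mathcal O_{Z'}(1))$. So the rank of $\xi$ is the length of $Z'_\xi$, and the image of $\xi$ is the cone over $\langle Z'_\xi\rangle$. The same holds for a subscheme $Z_\xi\subset Z$.

*Step 2: there are no tensors of rank 1 or 2.* Rank 1 would give a common point of $C$ and $C'$. Rank 2 would give a common bisecant line, which lies in $X$ because $X$ is cut out by quadrics.

But a general $X\supset C$ contains no bisecant of $C$. For $g=5$ the bisecants form a 2-dimensional family, and each imposes 3 further conditions on $s$. For $g=6$ the bisecants in $P$ lie on $S$, so they are finite in number, and each imposes one condition.

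*Step 3: $\dim V=1$.* Take a general $\xi\in V$, with image $W$ of dimension $\rho\le5$. Since $Z$ and $Z'$ have finitely many subschemes, all of $V$ factors through $Z_\xi$ and through $Z'_\xi$. The algebras $\mathcal O_{Z_\xi}$ and $\mathcal O_{Z'_\xi}$ both act on $W^*$. The map $\eta\mapsto\xi^{-1}\eta$ identifies $V$ with their intersection in $\operatorname{End}W^*$.

If this algebra had dimension at least 2, it would contain a nontrivial idempotent or a nonzero element of square zero. In either case it would contain an element of rank 1 or 2. So $\dim V=1$ and $3\le\rho\le5$.

*Step 4: a dimension count.* By Step 3, the curve $C\cup C'$ imposes exactly $r$ fewer conditions on $s$ than expected. Since $E$ has codimension at most 1, such pairs have codimension at most $r+1$ in $\mathcal C_\tau\times\mathcal C_\tau$. We show that this is false.

Let $g=5$, so that $r+1=4$. Up to scale, the tensors of rank $\rho=3,4,5$ form a $PGL_7$-orbit of dimension $17,21,24$. Those supported on a subscheme of length $\rho$ of a given chain depend on at most $2\rho-1$ parameters. Moving $C'$ by $PGL_7$, we find that the codimension is at least $7,7,6$ respectively.

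Let $g=6$, so that $r+1=2$. Then $C'\cap S$ contains a subscheme $Z_0$ of length 3. It avoids the node and has length at most 2 on each conic. By the bounds on normal bundles in (3.1), the map $(C',Z_0)\mapsto Z_0\in\operatorname{Hilb}^3P$ is smooth. For a chain, first deform the component carrying more of $Z_0$, and then the other. The subschemes of $S$ have codimension 6, while $Z_0\subset C'$ depends on 3 parameters. So the codimension is at least 3. $\square$

## 4. Correspondences on families of small degree

The following theorem contains Proposition 0.3.

**Theorem 4.1.** If $\tau$ is small, then $M_\tau$ has property (A).

**Proof.** We work with the generic threefold over $K=\mathbb C(B)$. Let $N$ be a smooth projective model of $M_\tau$ over $K$. Choose a polarization $\lambda:\operatorname{Alb}N\to\operatorname{Pic}^0N$. A multiple of $\lambda$ is induced by a line bundle $\mathcal P$ on $N\times N$ defined over $K$. To construct it, pull back the Poincaré bundle over a finite extension and take its norm.

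Shrink $\mathcal C_\tau$ so that it is smooth. Let $\mathcal W\subset\mathcal C_\tau\times\mathcal C_\tau$ be the open set of disjoint pairs for which $B\to H^0(C\cup C',\mathcal E)$ is onto. The triples $(s,C,C')$ with $(C,C')\in\mathcal W$ and $s|_{C\cup C'}=0$ form a vector bundle $\mathcal V$ over $\mathcal W$.

Since $\mathcal C_\tau$ is unirational, its smooth compactifications have irregularity zero. Hence $\operatorname{Pic}\mathcal V$ is generated by pullbacks from the two factors $\mathcal C_\tau$.

The generic fibre of $\mathcal V\to B$ is a dense open subset of $N\times N$. Therefore, modulo pullbacks from the factors, $\mathcal P$ is a combination of prime divisors which dominate both factors and lie outside this subset. By Proposition 3.6, along each of them a component $C_i$ of $C$ meets a component $C'_j$ of $C'$.

For given $i$ and $j$ there is only one such divisor. Indeed, the incidence divisor in $M_{k_i}\times M_{k_j}$ is the image of the irreducible variety $M_{(k_i,k_j)}$, and the projections $M_\tau\to M_{k_i}$ have irreducible general fibres.

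Up to a multiple and divisors pulled back from the factors, its class is obtained as follows: pull back the diagonal of $X$ to the product of the universal curves, and push forward to $N\times N$. So its action on homology is proportional to the composition
$$H_1(N,\mathbb Q)\to H_3(X,\mathbb Q)\cong H^3(X,\mathbb Q)\to H^1(N,\mathbb Q),$$
where the first arrow is the cylinder map of $C_i$.

Thus $\lambda$ annihilates the common kernel of the cylinder maps of the components. Since $\lambda$ is an isogeny, this kernel is zero. $\square$

## 5. Attaching a conic

The notation $C_1-C_2-\cdots$ will mean a stable map in which consecutive curves are glued. We prove Proposition 0.4 in a more precise form.

**Proposition 5.1.** Let $k\ge2$. Up to a multiple, a rational map $a$ from $M_{(2,k)}$ to an abelian variety $A$ has the form
$$a(Q,C)=\varphi(\Phi(Q))+b(C),$$
where $\varphi:J\to A$ is a homomorphism and $b$ is a rational map on $M_k$.

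**Proof.** For $k=2,3$ this follows from Theorem 4.1. Let $k\ge4$, and argue by induction. Specialize $C$ to a general member $Q_1-C_0$ of $M_{(2,k-2)}$. The conic $Q$ may be attached to either component.

The curves $Q-Q_1-C_0$ form the fibre product of $M_{(2,2)}$ and $M_{(2,k-2)}$ over $F$. By Lemma 1.4 and the case $k=2$, on this family $a-\varphi_1(\Phi(Q))$ is independent of $Q$, for some $\varphi_1$.

The curves $Q-C_0-Q_1$ form the fibre square of $M_{(2,k-2)}$ over $M_{k-2}$. By Lemma 1.4 and induction, on this family $a-\varphi_2(\Phi(Q))$ is independent of $Q$, for some $\varphi_2$.

We claim that $\varphi_1=\varphi_2$. For $k=4$ the two families coincide. For $k\ge5$, consider the curves $Q-Q_2-C_1-Q_1$, where the conics are free and $C_1$ is a line or a general member of $M_{k-4}$. They are unobstructed and lie in the closure of both families. Let $Q$ vary in $D(Q_2)$ and apply (2.3).

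Put $a'=a-\varphi_1(\Phi(Q))$. By (1.2) and (2.2), the map $a'$ is regular at every point of the complete curve $(Q_1-C_0)\times_XU_2$. The components of this curve are $D(Q_1)$, $D(C_0)$, and rational curves on which $Q$ equals $Q_1$ or $C_0$. So $a'$ has finite image on it.

By semicontinuity, $a'$ has finite image on $D(C)$ for general $C\in M_k$. Since $D(C)$ is irreducible, $a'$ depends only on $C$. $\square$

## 6. The Abel–Jacobi map of $M_d$ is an isogeny

**Lemma 6.1.** A general member of $M_d$ is very free for $d=4$ and for $d\ge6$.

**Proof.** Suppose this fails for $d=4$. By (2.1), the quartics through a general point $x$ then sweep out an irreducible surface $Y_x$. For each conic $Q\ni x$, this surface contains the surface $Y_Q$ swept out by $D(Q)$. So $Y_x=Y_Q$.

Hence $Y_Q=Y_{Q'}$ for general incident conics, and all conics through a general point of $Y_Q$ lie on $Y_Q$. This is impossible: a general conic meets $Y_Q$ outside any given curve and does not lie on it.

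For $d\ge6$, attach a free curve of degree $d-4$ to a very free quartic and smooth the union. $\square$

**Proposition 6.2.** Let $d\ge6$, and suppose that $M_k$ has property (A) for $2\le k<d$. Let $a$ be a rational map from $M_d$ to an abelian variety. After taking a multiple and subtracting a map $\varphi\circ\Phi$, the map $a$ is constant on each boundary divisor of $M_d$ whose general member consists of two free curves with different images.

**Proof.** Each family $M_{(j,d-j)}$, $2\le j\le d-2$, has property (A). If one of the degrees is 2, this follows from Proposition 5.1. Otherwise apply Lemma 1.4 to $U_j\times_XU_{d-j}$. Choose $\varphi$ so that, after the subtraction, $a$ does not depend on the conic component on $M_{(2,d-2)}$.

Let $j\ge3$, and write $a=\psi(\Phi(C'))+\psi'(\Phi(C''))+\text{const}$ on $M_{(j,d-j)}$. Specialize to $Q-C_1-C''$, with $Q-C_1$ a limit of $C'$.

For $j=3$ the curve $C_1$ is a line. Such configurations exist, because general members of $F$ and of $M_{d-3}$ meet each component of the surface of lines, and avoid any given line.

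These curves are unobstructed and also lie in $M_{(2,d-2)}$. Varying $Q$ and using (2.3), we get $\psi=0$. Thus $a$ is constant on all the $M_{(j,d-j)}$.

It remains to consider multiple covers. The $m$-fold covers of free curves of degree $k$ depend on $k+2m-2$ parameters. For $m\ge2$ they fill a component only if $k=2$. So suppose that one of the two curves is an $m$-fold cover of a conic $Q$.

Keep the other curve and the image of the node fixed. The covers then form a unirational family, on which $a$ is constant. They specialize to a copy of $Q$ attached to an $(m-1)$-fold cover carrying the node. This limit is an unobstructed point of $M_{(2,d-2)}$, where $a$ is constant. $\square$

**(6.3)** A *condition of weight* 2 is a point $x\in X$. A 1-cycle satisfies it if it passes through $x$.

A *condition of weight* 3 is a point $x$ with a plane $\Pi\subset T_xX$. A cycle satisfies it if it has multiplicity at least 2 at $x$, or is smooth at $x$ with tangent line in $\Pi$. Both properties are preserved under specialization.

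Suppose an integral rational curve $Y$ of bounded degree satisfies general conditions of total weight $w>0$. Then $Y$ is free, and a count of parameters gives $-K_X\cdot Y\ge w$. If equality holds, there are finitely many such curves, and each is general in its family. This count is valid on any smooth projective threefold.

**Lemma 6.4.** Let $f$ be a stable map of degree $d$ with marked points $p_1,\dots,p_n$. Suppose that its cycle satisfies general conditions of total weight $d-2$ at the points $x_i=f(p_i)$. If $p_1$ and $p_2$ lie on different components, then $f$ is unobstructed.

**Proof.** Write the cycle as $Z'+Z''$, where $Z'$ collects the components through some $x_i$. These components are free.

Assign weights to each component of $Z'$ as follows. At a point $x_i$ on it, give it the weight of the condition if it satisfies that condition, and weight 2 otherwise. By (6.3), its degree is at least the sum of its weights.

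Counted with multiplicities, the weights at $x_i$ add up to at least the weight of the condition. They add up to at least 4 if $x_i$ lies on two components or on a multiple one. Hence $\deg Z''\le2$. If $\deg Z''\le1$, we are done by (1.2) and (2.2).

Let $\deg Z''=2$. Then $Z'$ is reduced, each $x_i$ lies on only one of its components, and equality holds in (6.3) for each component. So these components are independent general members of the families $M_k$. They are smooth, by Lemmas 3.5 and 6.1, and pairwise disjoint. No line meets two of them, since each meets only finitely many lines.

By stability, no $p_i$ lies on a contracted component. Therefore $Z'$ has at least two components, and $Z''$ must connect them. It follows that $Z''$ is a smooth conic, or a pair of distinct lines joined in the domain directly or through contracted components. Now (1.2) and (2.2) apply again. $\square$

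**Proof of Theorem 0.5.** We show by induction that $M_d$ has property (A). For $d\le5$ this is (2.2) and Theorem 4.1. Let $d\ge6$, and normalize $a$ as in Proposition 6.2. We must show that $a$ is constant.

Write $d=2n+2$ or $d=2n+3$, so that $n\ge2$. Let $C\in M_d$ be general. By Lemma 6.1 and (2.4), its normal bundle $N$ is $\mathcal O(n)^{\oplus2}$ or $\mathcal O(n)\oplus\mathcal O(n+1)$.

Choose general points $x_1,\dots,x_n\in C$. For odd $d$, choose also a general plane $\Pi\supset T_{x_1}C$. The splitting of $N$ shows that these are general conditions of total weight $d-2$. It also shows that the deformations of $C$ satisfying them form a surface. Let $T$ be its closure in the space of stable maps with $n$ marked points.

Call $f\in T$ *separating* if $p_1$ and $p_2$ lie on different components. Such an $f$ is unobstructed by Lemma 6.4. Keep one node between $p_1$ and $p_2$, and smooth the others. The two sides pass through general points, so they deform to free curves. They do not cover the same conic, since no conic contains both $x_1$ and $x_2$.

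Thus $f$ lies on one of the divisors of Proposition 6.2. Consequently $a$ is regular at all separating members of $T$, and takes only finitely many values on them.

Suppose that $a$ is not constant on $T$. Choose a general very ample divisor $H\subset A$ missing these values. The closure of its preimage in $T$ contains a complete curve $D$ whose general member is embedded. The curve $D$ contains no separating member.

Consider the universal curve over the normalization of $D$. It maps onto a surface in $X$, and the sections $\sigma_1,\sigma_2$ given by $p_1,p_2$ are contracted. Hence $\sigma_1^2<0$ and $\sigma_2^2<0$.

In each fibre the two sections meet the same component. Contract all other components. We obtain a $\mathbb P^1$-bundle with two disjoint sections having the same self-intersection numbers. This gives $\sigma_1^2+\sigma_2^2=0$, a contradiction.

So $a$ is constant on $T$. As the $x_i$ and $\Pi$ vary, the tangent planes to $T$ at $C$ span $H^0(C,N)$. Therefore $da=0$, and $a$ is constant.

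We have shown that $\operatorname{Alb}M_d\to J$ has finite kernel. It is nonzero by (2.3), as one sees by moving a conic attached to a fixed curve of degree $d-2$. Since $J$ is simple, it is an isogeny. $\square$

## 7. Nodal degeneration: the isogeny is an isomorphism

The threefold $X$ is a very ample divisor in a smooth fourfold with $H_3=0$. This fourfold is $P$ for $g\ne5$, and an intersection of two quadrics for $g=5$. By Lefschetz theory, $H_3(X,\mathbb Z)$ is generated by vanishing cycles, which are conjugate up to sign. The image of the cylinder map of $M_d$ is monodromy invariant. So it suffices to find one vanishing cycle in this image.

Let $X_t$ be a very general Lefschetz pencil, where $X_0$ has a node $p$ with vanishing cycle $\delta$. Let $\widetilde X_0$ be the blow-up of $X_0$ at $p$.

Only finitely many lines of $X_0$ pass through $p$. For $g\le5$ their directions are the common zeros of three general forms on $\mathbb P^3$. For $g=6$ there are six such lines [18, Section 5].

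**Lemma 7.1.** For every $d\ge3$, the threefold $\widetilde X_0$ contains a free rational curve of degree $d$ whose intersection number with the exceptional divisor is 1.

**Proof.** The conics through a general point of $X_0$ are free and miss $p$. By attaching them and smoothing, we reduce to $d=3,4$.

Choose a general condition of weight $d-1$ at a point $x\in X_0$, and deform it generally to $X_t$. Let $\Gamma_t\subset M_d(X_t)$ be the curve which it defines, constructed as the surface $T$ was above.

The map $\Phi$ is nonconstant on some component of $\Gamma_t$. For $d=3$, it would otherwise induce a rational map $X_t\dashrightarrow J$, and so be constant on $M_3$. For $d=4$ the normal bundle is $\mathcal O(1)^{\oplus2}$, so the tangent lines to the curves $\Gamma_t$ span the tangent space of $M_4$.

For very general $t$ the Jacobian $J(X_t)$ is simple. So the cylinders over loops in the normalization of $\Gamma_t$ span $H_3(X_t,\mathbb Q)$. One of them has nonzero intersection with $\delta$. Hence some limit $Z\subset X_0$ of members of $\Gamma_t$ passes through $p$.

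For a curve $Y\subset X_0$, the anticanonical degree of its proper transform is $\deg Y-\operatorname{mult}_pY$. Apply (6.3) on $\widetilde X_0$. If $x$ lay on two components of $Z$, or on a multiple one, then $Z$ would consist of conics missing $p$. So $x$ lies on a single reduced component $Y$, and
$$\deg Y-\operatorname{mult}_pY\ge d-1.$$

Suppose that $\deg Y=d-1$. Then $Y$ is general in a free family, and it avoids $p$ and the lines through $p$. As $Z$ is the connected union of $Y$ and a line, it misses $p$, a contradiction. Therefore $Z=Y$ and $\operatorname{mult}_pY=1$. $\square$

**Proof of Theorem 0.6.** Let $C\subset X_0$ be the image of a general curve from Lemma 7.1. It is immersed, and it is smooth at $p$. Let $\mathcal X$ be the smooth total space of the pencil. Choose coordinates on a ball around $p$ such that
$$t=z_0z_1+z_2z_3$$
and $C$ is tangent to the $z_0$-axis.

Let $N=N_{C/\mathcal X}$. Blowing up $p$ in $\mathcal X$ gives an exact sequence
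$$0\to N_{C/\widetilde X_0}(p)\to N\to\mathcal O(-1)\to0.$$
The subbundle on the left is the saturation of $\ker dt$, so its fibre at $p$ is spanned by $\partial/\partial z_2$ and $\partial/\partial z_3$. This subbundle is globally generated. Hence $H^1(N)=0$, and the deformations of $C$ in $\mathcal X$ form a smooth germ.

Each deformation $C'$ lies in a fibre $X_t$. Near $p$ it is a graph $z_i=z_i(z_0)$. Put $u=z_2(0)$ and $v=z_3(0)$. Then $t=uv$, and by the preceding paragraph $(u,v)$ is a submersion. Choose a slice with coordinates $u,v$. For small $t>0$, the circle
$$uv=t,\qquad |u|=|v|=\sqrt t$$
is a loop in the smooth locus of $M_d(X_t)$. Let $\gamma$ be its cylinder.

The cycle $\gamma$ lies in the union $\Omega$ of the Milnor fibre and a thin tube around the part of $C$ outside the ball. Up to homotopy, $\Omega$ is $S^3$ with cells of dimension at most 2 attached. So $\gamma=m\delta$ for some integer $m$.

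To compute $m$, consider the real 3-manifold
$$R=\{z_1=-\bar z_0,\ z_2>0,\ z_3>0\}$$
in the Milnor fibre. It misses the tube, so it is closed in $\Omega$. It meets the vanishing sphere $\{z_1=\bar z_0,\ z_3=\bar z_2\}$ transversally in one point. Hence $m=\pm\gamma\cdot R$.

On each curve $C'$ of the loop, the equation $z_1(z_0)=-\bar z_0$ has a unique solution $\zeta$, since the derivative of $z_1$ is small. There $z_2z_3=t+|\zeta|^2>0$. So $C'$ meets $R$ exactly when $z_2(\zeta)>0$, and $\gamma\cdot R$ is, up to sign, the winding number of $z_2(\zeta)$.

Differentiating the equation of $X_t$ along $C'$ gives
$$z_1(0)=-z_2'(0)\,v-z_3'(0)\,u=o(\sqrt t).$$
Hence $\zeta=o(\sqrt t)$ and $z_2(\zeta)=u+o(\sqrt t)$. The winding number is that of $u$, so $\gamma=\pm\delta$. $\square$

**Proof of Theorem 0.1 and Corollary 0.2.** By Theorems 0.5 and 0.6, the map $\operatorname{Alb}M_d\to J$ is an isogeny which is onto on lattices. It is therefore an isomorphism.

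The Albanese variety is a birational invariant, and by (2.3) its principal polarization is unique. For $g=5$, the polarized intermediate Jacobian determines $X$ [7]. $\square$
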